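\documentclass[11pt,leqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\capa}{\mathrm{cap}}

\begin{document}

\title{The critical exponent of superlinear divergence type\\
elliptic equations in arbitrary unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider positive supersolutions to $-\nabla\cdot a\cdot\nabla u=u^p$, $p>1$,
with a measurable uniformly elliptic matrix $a$, in an arbitrary unbounded domain
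$G\subseteq\R^N$ $(N\ge3)$. We show that the critical exponent is
$p^*=1+\frac{2}{N-2+\gamma}$, where $\gamma\in[0,\infty]$ measures the decay of the Green function,
and that a change of the matrix alters $\gamma$ at most by a factor depending on the dimension and
the ellipticity constant. Hence neither of the inequalities $p^*>1$, $p^*<\frac N{N-2}$ depends on $a$.
For cone--like domains with an arbitrary cross--section we give an integral test
which is necessary and sufficient for existence for every $p>1$, the critical value included.
These results sharpen a theorem of Kondratiev, Liskevich and Moroz and solve their problem on
oscillating minimal solutions. An example shows that the test is not necessary in general domains.
\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions and supersolutions to the equation
\begin{equation}\label{*}
L_au:=-\nabla\cdot a\cdot\nabla u=u^p\quad\mbox{in }\:G,
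\end{equation}
where $p>1$ and $G$ is a domain in $\R^N$, $N\ge3$. The matrix $a=a(x)$ is
symmetric and measurable, and for some $\nu\ge1$
\begin{equation}\label{elliptic}
\nu^{-1}|\xi|^2\le|\xi|_a^2:=\xi\cdot a(x)\cdot\xi\le\nu|\xi|^2\qquad(\xi\in\R^N,\ \mbox{a.e. }x\in G).
\end{equation}
Solutions and supersolutions belong to $H^1_{loc}(G)$ and are understood in the weak sense.
No boundary condition is imposed. For unbounded $G$, a {\em (super)solution at infinity}
is a (super)solution in $G\setminus\bar B_\rho$ for some $\rho>0$,
and the {\em critical exponent} $p^*(a,G)$ is the infimum of those $p>1$ for which (\ref{*}) has a
positive supersolution at infinity.

In exterior domains $p^*=\frac N{N-2}$ for every matrix $a$, as was proved by
Kondratiev, Liskevich and Sobol \cite{KLS}; see \cite{KLS-survey} for a survey.
The situation is different in cone--like domains
$$\C_\Omega=\{r\omega:\ r>0,\ \omega\in\Omega\},$$
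where $\Omega$ is a subdomain of $S^{N-1}$. Let $\lambda_1(\Omega)\ge0$ be the first Dirichlet
eigenvalue of $\Omega$, and let $\alpha_+\ge0$ be the larger root of
$\alpha(\alpha+N-2)=\lambda_1(\Omega)$. For the Laplacian one has
\begin{equation}\label{BL}
p^*(id,\C_\Omega)=1+\frac2{N-2+\alpha_+}
\end{equation}
by the work of Bandle and Levine \cite{BL} and of Berestycki, Capuzzo--Dolcetta and Nirenberg \cite{BCN}
(see also \cite{KLM}). For measurable coefficients Kondratiev, Liskevich and Moroz \cite{KLM}
obtained the following result.

\begin{theorem}[\cite{KLM}]\label{KLM}
One always has $p^*(a,\C_\Omega)>1$. If $S^{N-1}\setminus\Omega$ has an interior point,
then $p^*(a,\C_\Omega)<\frac N{N-2}$.
\end{theorem}

They also showed that for a fixed cone with $\lambda_1(\Omega)>0$ every value in $(1,\frac N{N-2})$ occurs.
They observed that minimal solutions to $L_av=0$ may oscillate between two different powers of $|x|$,
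and posed the problem of finding $p^*$ in that case.

Armstrong and Sirakov \cite{AS} extended the nonexistence results in exterior domains and cones
to general nonlinearities and to nonlinear operators, using comparison with homogeneous solutions.
A second line of work starts from Kalton and Verbitsky \cite{KV} and Brezis and Cabr\'e \cite{BC}.
Let $\G$ be the Green operator and $v$ a truncated Green function. Then existence of a
positive supersolution is equivalent to the pointwise inequality $\G(v^p)\le Cv$; see
Grigor'yan, Sun and Verbitsky \cite{GSV} for manifolds and Gu, Hao, Huang and Sun \cite{GHHS} for graphs.
In these papers the inequality is converted into explicit necessary and sufficient conditions
under a $3G$ inequality or two--sided estimates of Li--Yau type.
We make no such assumption on the Green function, and none on the boundary.

Let $g_a(x,y)$ be the Dirichlet Green function of $L_a$ in a domain $G$, extended by zero, and put
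$$M_a(y,r)=\sup_{|x-y|\ge r}g_a(x,y),\qquad
\gamma_0(a,G)=\sup\{t\ge0:\ M_a(y,r)=O(r^{2-N-t})\mbox{ as }r\to\infty\}.$$
By the Harnack inequality $\gamma_0\in[0,\infty]$ does not depend on $y\in G$.
Since the removal of a ball may disconnect an unbounded domain, we also set
$$\gamma(a,G)=\sup_{\rho>0}\ \inf\{\gamma_0(a,D):\ D\mbox{ is a component of }G\setminus\bar B_\rho\}.$$
Our first theorem determines the critical exponent.

\begin{theorem}\label{formula}
Let $G\subseteq\R^N$ be any domain, $y\in G$ and $p>1$.
\begin{enumerate}
\item[$(i)$] If $\int_1^\infty M_a(y,r)^{p-1}r\,dr<\infty$, then (\ref{*}) has a positive supersolution in $G$
which is comparable to $\min\{g_a(\cdot,y),1\}$ and is a solution outside a ball.
\item[$(ii)$] If (\ref{*}) has a positive supersolution in $G$, then $\sup_{r\ge1}r^2M_a(y,r)^{p-1}<\infty$.
\item[$(iii)$] If $G$ is unbounded, then $\displaystyle p^*(a,G)=1+\frac2{N-2+\gamma(a,G)}$.
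\end{enumerate}
\end{theorem}

In cone--like domains the gap between $(i)$ and $(ii)$ can be closed,
and it suffices to know the Green function along one ray.

\begin{theorem}\label{cone}
Let $\Omega\subseteq S^{N-1}$ be any domain, $\omega_0\in\Omega$, $G=\C_\Omega$ and
$m(r)=g_a(r\omega_0,\omega_0)$. For every $p>1$ the following are equivalent:
\begin{enumerate}
\item[$(i)$] (\ref{*}) has a positive supersolution at infinity;
\item[$(ii)$] (\ref{*}) has a positive supersolution in all of $\C_\Omega$ which is a solution at infinity;
\item[$(iii)$] $\displaystyle\int_2^\infty m(r)^{p-1}r\,dr<\infty$.
\end{enumerate}
Moreover, $p^*(a,\C_\Omega)=1-2/\beta$, where $\beta=\limsup_{r\to\infty}\log m(r)/\log r$.
\end{theorem}

Here the Green function may be replaced by a minimal solution (Remark \ref{oscillation}).
So the answer to the problem in \cite{KLM} is that $p^*$ is determined by the larger of the two powers.
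It is natural to ask whether the integral test is necessary in every domain. It is not.

\begin{proposition}\label{example}
There are a domain $G\ni0$ and $p>1$ such that $-\Delta u=u^p$ has a positive supersolution in $G$,
while $\limsup_{r\to\infty}r^2M_{id}(0,r)^{p-1}>0$. In particular, the integral in
Theorem \ref{formula}\,$(i)$ diverges.
\end{proposition}

Our main result controls the effect of the coefficients in any domain.

\begin{theorem}\label{main}
There is $C=C(N,\nu)$ such that for every unbounded domain $G\subseteq\R^N$
and every matrix $a$ satisfying (\ref{elliptic}),
\begin{gather}
C^{-1}\gamma(id,G)\le\gamma(a,G)\le C\,\gamma(id,G),\label{main-1}\\
\nu^{-1}\big(N-2+2\gamma(id,G)\big)\le N-2+2\gamma(a,G)\le\nu\big(N-2+2\gamma(id,G)\big).\label{main-2}
\end{gather}
In particular, each of the inequalities $p^*(a,G)>1$ and $p^*(a,G)<\frac N{N-2}$
holds if and only if it holds for the Laplacian.
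\end{theorem}

By (\ref{BL}) and Theorem \ref{formula} we have $\gamma(id,\C_\Omega)=\alpha_+$.
This gives a quantitative form of Theorem \ref{KLM} under the optimal hypothesis.

\begin{corollary}\label{cor}
For every domain $\Omega\subseteq S^{N-1}$, with $C=C(N,\nu)$,
$$1+\frac2{N-2+C\alpha_+}\le p^*(a,\C_\Omega)\le1+\frac2{N-2+C^{-1}\alpha_+}.$$
Thus $p^*(a,\C_\Omega)<\frac N{N-2}$ if and only if $\lambda_1(\Omega)>0$,
that is, if and only if $S^{N-1}\setminus\Omega$ has positive capacity in $S^{N-1}$.
\end{corollary}

\begin{remark}
The constants in (\ref{main-2}) are best possible. Let $\Omega$ be a spherical cap, and let $a$ have
radial eigenvalue $\nu^{\mp1}$ and tangential eigenvalues $\nu^{\pm1}$. Separation of variables gives
$(N-2+2\gamma(a,\C_\Omega))^2=(N-2)^2+4\nu^{\pm2}\lambda_1(\Omega)$. Now let the cap shrink to a point.
\end{remark}

Estimate (\ref{main-1}) follows from a linear result, which is a quantitative counterpart of the
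theorem of Littman, Stampacchia and Weinberger \cite{LSW} that regular boundary points are the same
for all operators $L_a$.

\begin{theorem}\label{linear}
There are $C,\theta>0$, depending only on $N$ and $\nu$, such that for every domain $G\subseteq\R^N$,
all matrices $a,b$ satisfying (\ref{elliptic}), all $y\in G$ and all $r>0$,
$$r^{N-2}M_b(y,8r)\le C\big(r^{N-2}M_a(y,r)\big)^\theta.$$
\end{theorem}

The Wiener sum of the complement does not determine the decay of a Green function,
since one narrow passage can cause an arbitrarily large drop.
We therefore divide the dyadic scales into blocks of two kinds. Where $g_a$ decays gradually,
the decay is caused by capacity, which also acts on $L_b$. Where it drops abruptly,
we use $g_a$ itself as a weight in an Agmon type estimate for $L_b$.

Section 2 collects the linear tools. Theorem \ref{formula} is proved in Section 3,
and Theorem \ref{cone} and Proposition \ref{example} in Section 4.
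Section 5 contains the proofs of Theorems \ref{linear} and \ref{main} and some concluding remarks.

\section{Framework and auxiliary facts}

We write $B_r=B(r)=\{|x|<r\}$, $A(r,R)=\{r<|x|<R\}$ and $\C_\Omega^\rho=\C_\Omega\setminus\bar B_\rho$.
Matrices are extended by the identity outside $G$. The space $D^1_0(G)$ is the completion of
$C_c^\infty(G)$ in the norm $\|\nabla u\|_2$, and its elements are extended by zero.
In this section $c,C>0$ depend only on $N$ and $\nu$, unless stated otherwise.
The facts collected here are essentially known.
For the Harnack and weak Harnack inequalities and local bounds on subsolutions see \cite{GT,HKM}.

\paragraph{Solutions vanishing on the boundary.}
For an open set $U\subseteq\R^N$ let $\HH_a(G,U)$ be the set of all $0\le h\in H^1_{loc}(U)$ such that
$L_ah=0$ in $G\cap U$ and $\eta h\in D^1_0(G)$ for all $\eta\in C_c^\infty(U)$.
Testing with $\eta\min\{h/\epsilon,1\}$, $\eta\ge0$, and letting $\epsilon\to0$
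shows that $h$ is a subsolution in all of $U$. Testing with $\eta^2h$ gives
\begin{equation}\label{cacc}
\int|\nabla(\eta h)|_a^2\,dx=\int h^2|\nabla\eta|_a^2\,dx,\qquad
\int\eta^2|\nabla h|^2\,dx\le C\int h^2|\nabla\eta|^2\,dx .
\end{equation}
If $A(r/2,4r)\subseteq U$, the local bound for subsolutions gives
\begin{equation}\label{local}
\sup_{A(r,2r)}h\le Cr^{-N}\int_{A(r/2,4r)}h\,dx .
\end{equation}
By the maximum principle, $\sup_{A(r,2r)}h$ equals $\sup_{B_{2r}}h$ if $B_{2r}\subseteq U$.
It equals $\sup_{|x|>r}h$ if $\{|x|>r\}\subseteq U$ and $h\to0$ at infinity.

\paragraph{The Green function.}
We recall the following from \cite{LSW,GW}; unbounded domains are treated by exhaustion.
The function $g=g_a$ is symmetric, positive in $G\times G$, increases with $G$, and
\begin{equation}\label{green}
g(x,y)\le C|x-y|^{2-N},\qquad
g(x,y)\ge c|x-y|^{2-N}\quad\mbox{if }|x-y|\le\tfrac12\mathrm{dist}(y,\partial G).
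\end{equation}
For $G=\R^N$ we denote it by $\Gamma_a$.
One has $g(\cdot,y)\in\HH_a(G,\R^N\setminus\{y\})$, and $\eta g(\cdot,y)\in D^1_0(G)$ whenever $\eta$ is smooth,
vanishes near $y$ and is constant near infinity. The truncations $\min\{g(\cdot,y),t\}$ are supersolutions in $G$.

Put $\G f=\int_Gg(\cdot,y)f(y)\,dy$. If $f$ is bounded and has bounded support,
$\G f$ is the solution in $D^1_0(G)$ to $L_aw=f$. If $f\ge0$ and $\G f$ are both bounded,
then $\G f\in H^1_{loc}(G)$ still solves this equation, by truncation of $f$ and the Caccioppoli inequality.

\begin{lemma}\label{comparison}
{\sf (Comparison Lemma)}
Let $u\ge0$ satisfy $L_au\ge0$ in $G$, and let $f\ge0$.
\begin{enumerate}
\item[$(i)$] If $L_au\ge f$ in $G$, or if $u\ge\G f$ on $\{f>0\}$, then $u\ge\G f$ in $G$.
\item[$(ii)$] If $u>0$ and $y\in G$, then $u\ge\epsilon\min\{g(\cdot,y),1\}$ for some $\epsilon>0$.
\end{enumerate}
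\end{lemma}

\begin{proof}
$(i)$ By monotone convergence we may assume that $f$ is bounded and has bounded support.
Let $G_n\Subset G$ exhaust $G$, and let $w_n\in D_0^1(G_n)$ solve $L_aw_n=f$. Then $w_n\uparrow\G f$.
The function $\varphi=(w_n-u)^+$ lies in $D^1_0(G_n)$, and under either hypothesis
$$\int|\nabla\varphi|_a^2\,dx=\int f\varphi\,dx-\int\nabla u\cdot a\cdot\nabla\varphi\,dx\le0 .$$

$(ii)$ Let $B$ be a small ball about $y$. By the weak Harnack inequality and $(i)$,
$u$ dominates a positive multiple of $\G\one_B$. By the Harnack inequality $\G\one_B$
dominates a positive multiple of $\min\{g(\cdot,y),1\}$.
\end{proof}

\begin{lemma}\label{flux}
Let $A=A(r,2r)$ and $y\in G$. Suppose that either
\begin{enumerate}
\item[$(i)$] $|y|<r$ and $h\in\HH_a(G,B_{2r})$, or
\item[$(ii)$] $|y|>2r$, $h\in\HH_a(G,\R^N\setminus\bar B_r)$, and $\eta h\in D^1_0(G)$ for every smooth $\eta$
which vanishes near $\bar B_r$ and equals $1$ near infinity.
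\end{enumerate}
Then $h(y)\le Cr^{N-2}\sup_Ah\,\sup_Ag(\cdot,y)$.
\end{lemma}

\begin{proof}
Let $A'=A(5r/4,7r/4)$. Choose a smooth $\eta$ with $|\nabla\eta|\le C/r$, equal to $1$ on the component of
$\R^N\setminus A'$ containing $y$ and to $0$ on the other one. Let $B$ be a small ball about $y$,
$f=\one_B/|B|$ and $z=\G f$. Test $L_az=f$ with $\eta h$, test $L_ah=0$ with $\eta z$, and subtract.
By (\ref{cacc}),
$$\int fh\,dx=\int_{A'}(h\nabla z-z\nabla h)\cdot a\cdot\nabla\eta\,dx\le Cr^{N-2}\sup_Ah\,\sup_Az .$$
The Harnack inequality gives $h(y)\le C\int fh\,dx$ and $z\le Cg(\cdot,y)$ on $A$.
\end{proof}

\paragraph{Growth Lemma.}
Let $\capa$ denote the Newtonian capacity and put $\kappa(r)=r^{2-N}\capa(\bar B_r\setminus G)$.
The second part of the next lemma is the estimate of Maz'ya \cite{Mazya}; see also \cite[Chapter 6]{HKM}.

\begin{lemma}\label{growth}
{\sf (Growth Lemma)}
Let $h\ge0$ be a bounded subsolution to $L_ah=0$ in $B_{2r}$.
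\begin{enumerate}
\item[$(i)$] If $|B_r\cap\{h=0\}|\ge\epsilon r^N$, then $\sup_{B_r}h\le e^{-c\epsilon}\sup_{B_{2r}}h$.
\item[$(ii)$] If $h\in\HH_a(G,B_{2r})$, then $\sup_{B_r}h\le e^{-c\kappa(r)}\sup_{B_{2r}}h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sup_{B_{2r}}h=1$. For $(i)$ apply the weak Harnack inequality to $1-h$.
For $(ii)$ let $P$ be the $L_a$--equilibrium potential of $\bar B_r\setminus G$ in $B=B_{3r/2}$.
It is the potential of a measure on $\bar B_r\setminus G$ of mass at least $c\kappa(r)r^{N-2}$.
The Green function of $B$ is at least $cr^{2-N}$ on $\bar B_r\times\bar B_r$, so $P\ge c\kappa(r)$ in $B_r$.
Since $0\le(h+P-1)^+\le\min\{h,P\}$, the function $(h+P-1)^+$ lies in $D^1_0(G\cap B)$.
As $h+P$ is a solution in $G\cap B$, this function vanishes. Hence $h\le1-P$.
\end{proof}

\paragraph{Hardy and Agmon type inequalities.}
Let $u>0$ and $L_au\ge Vu$ in $G$, where $V\ge0$. Testing with $\varphi^2/u$, $\varphi\in C_c^\infty(G)$,
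and using the Fatou lemma, we obtain
\begin{equation}\label{hardy}
\int_GV\varphi^2\,dx+\int_G|\nabla\varphi-\varphi\nabla\log u|_a^2\,dx\le\int_G|\nabla\varphi|_a^2\,dx,
\qquad\varphi\in D^1_0(G).
\end{equation}
The next lemma uses the method of Agmon \cite{Agmon}, with the Hardy weight generated by two
supersolutions as in \cite{DFP}. We take the weight from one operator and apply it to another.

\begin{lemma}\label{agmon}
{\sf (Weighted Estimate)}
Let $a,b$ satisfy (\ref{elliptic}) and $\lambda^{-1}a\le b\le\lambda a$, and let $0<s<1/\lambda$.
Let $q=u_1/u_2$, where $u_i>0$ and $L_au_i\ge0$ in $G$. Then for $h\in\HH_b(G,B_{2R})$
$$\int_{G\cap B_R}\frac{h^2q^s}{|x|^2}\,dx\le\frac C{(1-\lambda s)^2R^2}\int_{G\cap A(R,2R)}h^2q^s\,dx .$$
\end{lemma}

\begin{proof}
Write $\|F\|_a^2=\int_G|F|_a^2\,dx$. By (\ref{hardy}) for $u_1$ and $u_2$ and the triangle inequality,
$\|\varphi\nabla\log q\|_a\le2\|\nabla\varphi\|_a$. Let $\psi$ be the truncation of $\frac s2\log q$
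at the levels $\pm n$. Then
$$\|\varphi\nabla\psi\|_b\le\lambda s\|\nabla\varphi\|_b,\qquad\varphi\in D^1_0(G).$$
In particular, multiplication by $e^\psi$ is a bounded operator on $D^1_0(G)$.
Let $\eta\in C_c^\infty(B_{2R})$ equal $1$ on $B_R$, with $|\nabla\eta|\le C/R$, and put $\zeta=\eta e^\psi$.
Testing $L_bh=0$ with $\zeta^2h$ gives
$$\|\nabla(\zeta h)\|_b=\|h\nabla\zeta\|_b\le\|\zeta h\nabla\psi\|_b+\|he^\psi\nabla\eta\|_b
\le\lambda s\|\nabla(\zeta h)\|_b+\|he^\psi\nabla\eta\|_b .$$
Apply the classical Hardy inequality to $\zeta h$. Then let $n\to\infty$, using the Fatou lemma
and the bound $e^{2\psi}\le q^s+e^{-2n}$.
\end{proof}

\section{Proof of Theorem \ref{formula}}

Fix $y\in G$ and put $v=\min\{g_a(\cdot,y),1\}$ and $M(r)=M_a(y,r)$.
The following lemma takes the place of a $3G$ inequality. The decomposition into level sets is
borrowed from the lifetime estimates for conditioned Brownian motion in \cite{CM,Chung}.

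\begin{lemma}\label{level}
Let $E\subseteq G$ be measurable, $z\in\R^N$ and $M_E(r)=\sup\{v(x):x\in E,\ |x-z|\ge r\}$,
with $\sup\emptyset=0$. Then
$$\G(v^p\one_E)\le C(N,\nu,p)\Big(\int_0^\infty M_E(r)^{p-1}r\,dr\Big)\,v\quad\mbox{in }\:G.$$
\end{lemma}

\begin{proof}
For $j\in\Z$ let $E_j=E\cap\{2^j<v\le2^{j+1}\}$ and $R_j=\sup_{x\in E_j}|x-z|<\infty$.
By (\ref{green}), $\G(v^p\one_{E_j})\le C2^{jp}R_j^2$. Hence
$$\G(v^p\one_{E_j})\le C2^{j(p-1)}R_j^2\,v$$
on $E_j$, and therefore in all of $G$ by Lemma \ref{comparison}\,$(i)$.
Since $R_j>r$ implies $2^j<M_E(r)$,
$$\sum_j2^{j(p-1)}R_j^2=2\int_0^\infty\sum_{j:\,R_j>r}2^{j(p-1)}\,r\,dr
\le C\int_0^\infty M_E(r)^{p-1}r\,dr .$$
Summation over $j$ completes the proof.
\end{proof}

In the rest of this section and in Section 4, constants may depend on the data of the problem
and on the supersolution, but not on radii or indices.
\smallskip

$(i)$ Lemma \ref{level} with $E=G$ and $z=y$ gives
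\begin{equation}\label{test}
\G(v^p)\le Kv\quad\mbox{in }\:G
\end{equation}
for some $K$. We conclude by the usual iteration \cite{BC,KV}.
Choose $\epsilon>0$ with $(2\epsilon)^pK\le\epsilon$, and set $u_0=\epsilon v$ and
$u_{n+1}=\epsilon v+\G(u_n^p)$. By induction $u_n\le u_{n+1}\le2\epsilon v$.
The limit satisfies $u=\epsilon v+\G(u^p)$ and $\epsilon v\le u\le2\epsilon v$.
Thus $L_au=u^p+\epsilon L_av$, where $L_av\ge0$ in $G$ and $L_av=0$ outside a ball.
\smallskip

$(ii)$ We may assume that $y=0$. Let $u>0$ be a supersolution. Then $u\ge cv$ by Lemma \ref{comparison},
so (\ref{hardy}) holds with $V=cv^{p-1}$. Let $r$ be so large that $M(r)<1$.
Take $\eta\in C_c^\infty(A(r,32r))$ equal to $1$ on $A(2r,16r)$, with $|\nabla\eta|\le C/r$.
By (\ref{hardy}) with $\varphi=\eta v$ and by (\ref{cacc}),
$$\int_{A(2r,16r)}v^{p+1}\,dx\le C\int v^2|\nabla\eta|^2\,dx\le Cr^{N-2}M(r)^2 .$$
Since $M(4r)=\sup_{A(4r,8r)}v$, estimate (\ref{local}) and the Jensen inequality give
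$M(4r)^{p+1}\le Cr^{-2}M(r)^2$. For $t(r)=r^2M(r)^{p-1}$ this reads
$$t(4r)\le C\,t(r)^{2/(p+1)} .$$
As $2/(p+1)<1$, the sequence $t(4^nr)$ is bounded. Since $M$ is nonincreasing, $t$ is bounded on $[1,\infty)$.
\smallskip

$(iii)$ Suppose that $\frac2{p-1}<N-2+\gamma(a,G)$. Then there is $\rho$ such that
$\frac2{p-1}<N-2+\gamma_0(a,D)$ for all components $D$ of $G\setminus\bar B_\rho$.
By $(i)$ each component carries a positive supersolution, and together they form one at infinity.
Conversely, suppose that there is a positive supersolution in $G\setminus\bar B_\rho$.
Then $(ii)$ gives $\frac2{p-1}\le N-2+\gamma_0(a,D)$ for every component $D$,
whence $\frac2{p-1}\le N-2+\gamma(a,G)$.
\qed

\section{Proof of Theorem \ref{cone} and Proposition \ref{example}}

Fix $\rho\ge1$ and an integer $k_0$ with $2^{k_0-2}>\rho$.
Let $g$ and $g^\rho$ be the Green functions of $L_a$ in $\C_\Omega$ and $\C_\Omega^\rho$. Put
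$$x_k=2^k\omega_0,\qquad A_k=A(2^k,2^{k+1}),\qquad m_k=m(2^k).$$

\paragraph{Green function estimates.}
For an arbitrary cross--section the boundary Harnack principle is not available;
see \cite{Ancona-cones} for the potential theory of such cones when the variables separate.
We show that a Carleson type estimate nevertheless holds. As in \cite{BNV},
we split the domain into a compact part and a remainder of small measure.

\begin{lemma}\label{carleson}
One has $\sup_{A_k}g(\cdot,\omega_0)\le Cm_k$ for $k\ge1$, and
$\sup_{A_k}g^\rho(\cdot,x_n)\le Cg^\rho(x_k,x_n)$ for $k_0\le k\le n-2$.
\end{lemma}

\begin{proof}
Let $h\in\HH_a(\C_\Omega,A(2^{k-2},2^{k+3}))$. The Harnack inequality along the ray gives
$h(x_{k\pm1})\le C_0h(x_k)$, with $C_0$ independent of $h$ and $k$.
Let $\Omega'\Subset\Omega$ be a subdomain containing $\omega_0$, and let $A_k^*=A(2^{k-1},2^{k+2})$.
By the Harnack inequality, $h\le C_{\Omega'}h(x_k)$ on $\C_{\Omega'}\cap A_k^*$. So (\ref{local}) gives
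$$\sup_{A_k}h\le C(N,\nu)\Big(|\Omega\setminus\Omega'|\sup_{A_k^*}h+C_{\Omega'}h(x_k)\Big).$$
Since $C_0$ does not depend on $\Omega'$, we can fix $\Omega'$ so that
\begin{equation}\label{step}
\sup_{A_k}h\le\frac1{2C_0}\sup_{A_k^*}h+Ch(x_k).
\end{equation}
Write $t_k=\sup_{A_k}h/h(x_k)$.

For $h=g(\cdot,\omega_0)$ and $k\ge2$ the maximum principle gives $\sup_{A_k^*}h=\sup_{A_{k-1}}h$.
Hence $t_k\le\frac12t_{k-1}+C$ by (\ref{step}), and the sequence $(t_k)$ is bounded.

For $h=g^\rho(\cdot,x_n)$ and $k_0\le k\le n-3$ we have instead $\sup_{A_k^*}h=\sup_{A_{k+1}}h$,
so that $t_k\le\frac12t_{k+1}+C$. By (\ref{green}) and the Harnack inequality along the ray,
both $\sup_{A_{n-2}}h$ and $h(x_{n-2})$ are comparable to $2^{n(2-N)}$.
Thus $t_{n-2}\le C$, and downward induction finishes the proof.
\end{proof}

Choose $\delta>0$ such that $\{|x-\omega_0|<8\delta\}\subseteq\C_\Omega\cap A(1/2,2)$.
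The balls $Q_k=\{|x-x_k|<\delta2^k\}$ are then disjoint.

\begin{lemma}\label{product}
If $k_0\le k\le n$, $x\in Q_n$ and $y\in Q_k$, then $g^\rho(x,y)\ge c\,2^{k(2-N)}m_n/m_k$.
\end{lemma}

\begin{proof}
For $k\ge n-1$ this follows from (\ref{green}) and the Harnack inequality. Let $k\le n-2$.
Apply Lemma \ref{flux}\,$(ii)$ in the domain $\C_\Omega^\rho$ to $h=g(\cdot,\omega_0)$ at the point $x_n$,
with $r=2^k$. Together with Lemma \ref{carleson} this gives
$$m_n\le C2^{k(N-2)}m_k\,g^\rho(x_k,x_n).$$
It remains to use the Harnack inequality in each variable.
\end{proof}

The last inequality is an analogue of Ancona's inequality along geodesics \cite{Ancona}.

\paragraph{Proof of Theorem \ref{cone}.}
By Lemma \ref{carleson}, the maximum principle and the Harnack inequality,
$M_a(\omega_0,r)$ is comparable to $m(r)$ for large $r$.
So $(iii)\Rightarrow(ii)$ by Theorem \ref{formula}\,$(i)$. The implication $(ii)\Rightarrow(i)$ is trivial.

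To prove $(i)\Rightarrow(iii)$, let $u>0$ be a supersolution in $\C_\Omega^\rho$ and put
$q_k=m_k^{-1}\operatorname{ess\,inf}_{Q_k}u\in(0,\infty)$.
By Lemma \ref{comparison}, $u\ge\int g^\rho(\cdot,y)u(y)^p\,dy$.
Keeping only the integrals over the balls $Q_k$ and using Lemma \ref{product}, we find
$$q_n\ge s_n:=c\sum_{k=k_0}^n4^km_k^{p-1}q_k^p\qquad(n\ge k_0).$$
Consequently, for $n>k_0$,
$$c\,4^nm_n^{p-1}=\frac{s_n-s_{n-1}}{q_n^p}\le\frac{s_n-s_{n-1}}{s_n^p}
\le\int_{s_{n-1}}^{s_n}\frac{dt}{t^p}.$$
Since $s_{k_0}>0$ and $p>1$, the series $\sum4^nm_n^{p-1}$ converges.
By the Harnack inequality this is $(iii)$.

Finally, $(iii)$ holds if $\beta(p-1)<-2$. If $\beta(p-1)>-2$, the terms of the series are unbounded.
Hence $p^*=1-2/\beta$.
\qed

\begin{remark}\label{oscillation}
Let $w>0$ solve $L_aw=0$ in $\C_\Omega^\rho$. Suppose that $w$ is minimal, in the sense that near infinity it is dominated
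by a multiple of each positive supersolution in $\C_\Omega$; the minimal solutions of \cite{KLM} have this property.
Then $w(x_n)\le Cm_n$ for large $n$. On the other hand,
$w(x_n)\ge cg^\rho(x_n,x_{k_0})\ge cm_n$ by Lemmas \ref{comparison} and \ref{product}.
So $m(r)$ may be replaced by $w(r\omega_0)$ in Theorem \ref{cone}.

The oscillating example in \cite{KLM} has $w=r^{-\sigma+\epsilon\sin(k\log\log r)}\phi_1(\omega)$,
where $\phi_1$ is the first eigenfunction of $\Omega$, $\epsilon,k>0$ and $\sigma-\epsilon\sqrt{1+k^2}>N-2$.
For it we obtain $p^*=1+\frac2{\sigma-\epsilon}$.
There is no positive supersolution at infinity for $p=p^*$, because $4^nm_n^{p^*-1}\not\to0$.

If $w=r^{-\sigma}(\log r)^{-\tau}\phi_1(\omega)$, then $p^*=1+2/\sigma$, and a supersolution exists for $p=p^*$
exactly when $\tau(p^*-1)>1$. The example of critical existence in the arXiv version of \cite{KLM} has $\tau=1$,
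so it needs a larger $\tau$ when $p^*\le2$.
\end{remark}

\paragraph{Proof of Proposition \ref{example}.}
We attach a sequence of long truncated cones to the cylinder $Z=\{(x',x_N):|x'|<1\}$.
Let $\C$ be the open circular cone with vertex $0$, axis $e=(e_1+e_N)/\sqrt2$ and half--aperture $\pi/12$.
Then $\C\cap\bar Z\subset B_2$. Let $|y|^\alpha\phi$ and $|y|^{-\sigma}\phi$, with $\phi=\phi(y/|y|)$,
be the positive homogeneous harmonic functions in $\C$ which vanish on the lateral boundary.
Here $\alpha>1$ and $\sigma=N-2+\alpha>2$. Fix $p>1$ with $\sigma(p-1)<2$, and put
$$G=Z\cup\bigcup_{j\ge1}K_j,\qquad K_j=t_je_N+\C\cap B(R_j),\qquad t_{j+1}=t_j+R_j+10,$$
where $t_1$ is large and the $R_j$ are chosen inductively as follows. Let $\xi_j=t_je_N+4e$.
Let $g_j$ be the Green function of
$$G_j=Z\cup K_1\cup\dots\cup K_{j-1}\cup(t_je_N+\C\cap B_8),$$
put $b_j=g_j(\xi_j,0)$, and define $R_j$ by
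\begin{equation}\label{Rj}
b_jR_j^{-\sigma}=R_j^{-2/(p-1)} .
\end{equation}
Since $b_j\le Ct_j^{2-N}$, we have $R_j\ge16$ and $R_j\to\infty$.
Let $g$ be the Green function of $G$ and $v=\min\{g(\cdot,0),1\}$. On $K_j$ we have $v=g(\cdot,0)$,
and we use there the coordinate $y=x-t_je_N$.

The disc $\Sigma_t=Z\cap\{x_N=t\}$ separates $G$ if $t\notin\bigcup_j[t_j,t_j+2]$.
On $\Sigma_{t_j-2}$ both $g(\xi_j,\cdot)$ and $g_j(\xi_j,\cdot)$ are comparable to $1-|x'|$, uniformly in $j$.
The upper bound follows from (\ref{green}) and boundary regularity. The lower bound follows from the Hopf lemma in
$Z\cup(\C\cap B_8)$, a translate of which lies in $G_j$.
The domains $G$ and $G_j$ coincide below this disc. So $v(\xi_j)$ is comparable to $b_j$, by the maximum principle.
By the boundary Harnack principle for smooth boundaries, $v$ is comparable to $b_j\phi$ on $S_j=K_j\cap\{|y|=4\}$.
Hence in $D_j=K_j\cap\{|y|>4\}$
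\begin{equation}\label{branch}
cb_j\big(|y|^{-\sigma}-R_j^{-\sigma-\alpha}|y|^\alpha\big)\phi\le v\le Cb_j|y|^{-\sigma}\phi .
\end{equation}
Taking $y=R_je/2$ and using (\ref{Rj}), we get $M_{id}(0,R_j/2)\ge cR_j^{-2/(p-1)}$.
This proves the assertion about the upper limit.

It remains to verify (\ref{test}). Let $E_j=K_j\cap\{|y|>8\}$ and $E_0=G\setminus\bigcup_{j\ge1}E_j$.
The supremum of $g(\cdot,0)$ over a separating disc bounds $g(\cdot,0)$ on the side away from the origin.
It therefore decreases by a fixed factor along each piece of $Z$ of length $2$ which meets neither the origin nor a branch.
Thus $v\le Ce^{-c|x|}$ on $E_0$. In particular $\sum b_j^{p-1}<\infty$,
and $\G(v^p\one_{E_0})\le Cv$ by Lemma \ref{level}.

For $j\ge1$ let $u_j=\G(v^p\one_{E_j})$. Lemma \ref{level} with $z=t_je_N$, (\ref{branch}) and (\ref{Rj}) give
$$u_j\le Cb_j^{p-1}R_j^{2-\sigma(p-1)}v=Cv\quad\mbox{in }\:G.$$
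In $K_j\cap\{2<|y|<6\}$ the function $u_j$ is harmonic, vanishes on the lateral boundary, and satisfies
$$u_j\le Cb_j^p\int_{|y|>8}|y|^{2-N-\sigma p}\,dy\le Cb_j^p .$$
So $u_j\le Cb_j^p\phi\le Cb_j^{p-1}v$ on $S_j$. By the maximum principle
$u_j\le Cb_j^{p-1}v$ in $G\setminus D_j$. As the sets $D_j$ are disjoint, $\sum_ju_j\le Cv$.
This proves (\ref{test}), and the iteration in Section 3 yields a positive supersolution.
\qed

\section{Proof of Theorems \ref{linear} and \ref{main}}

Until the proof of Theorem \ref{linear} is complete, all constants depend only on $N$ and $\nu$.
We place the pole $y$ at the origin and put
$$v=g_a(\cdot,0),\qquad M(r)=M_a(0,r),\qquad W(r)=\sup_{|x|\ge r}|x|^{N-2}v(x),\qquad W_k=W(2^k)\quad(k\in\Z).$$
The function $W$ is nonincreasing. By (\ref{green}) it is bounded, and $W(r)\ge c$ for all sufficiently small $r$.
Comparison with $\Gamma_a(\cdot,0)$ in $\{|x|>r\}$ gives
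\begin{equation}\label{MW}
r^{N-2}M(r)\le W(r)\le Cr^{N-2}M(r).
\end{equation}
For $j\le k$ let $T(j,k)\in[0,1]$ be the least number such that
$$\sup_{B(2^{j+2})}h\le T(j,k)\sup_{B(2^{k+2})}h\qquad\mbox{for all bounded }h\in\HH_b(G,B(2^{k+2})).$$
Clearly $T(i,k)\le T(i,j)T(j,k)$ for $i\le j\le k$.
Note that $W$ refers to the matrix $a$ and $T$ to the matrix $b$.
We shall cover the scales by blocks on which $T(j,k)\le(W_k/W_j)^\theta$.

\paragraph{Gradual decay.}
Since $v$ is a subsolution in $\R^N\setminus\{0\}$ and a solution in $G\setminus\{0\}$,
there is a Radon measure $\mu\ge0$ on $\R^N\setminus G$ such that
$$\int\varphi\,d\mu=-\int\nabla v\cdot a\cdot\nabla\varphi\,dx$$
for all Lipschitz $\varphi$ with compact support in $\R^N\setminus\{0\}$.

\begin{lemma}\label{riesz}
For $0<r\le R$ one has
\begin{gather}
\mu(\{r/2\le|x|\le r\})\le C\kappa(r)W(r/4),\label{mu-1}\\
\mu(\{|x|\ge2r\})\le CW(r),\label{mu-2}\\
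W(r)\le CW(R)+C\mu(\{|x|\ge r/2\}).\label{mu-3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi\in C_c^\infty(\R^N)$ with $\chi\ge1$ on $\bar B_r\setminus G$. Let $\eta\in C_c^\infty(A(r/4,2r))$ be a standard
cut--off function equal to $1$ on $A(r/2,r)$, and put $\zeta=\eta\chi$.
By the Hardy inequality $\|\nabla\zeta\|_2\le C\|\nabla\chi\|_2$. By (\ref{cacc}),
$$\int\zeta^2\,d\mu\le C\|\zeta\nabla v\|_2\|\nabla\zeta\|_2\le CM(r/4)\|\nabla\chi\|_2^2 .$$
Taking the infimum over $\chi$ gives (\ref{mu-1}).

For large $t$ let $\varphi$ be a standard cut--off function equal to $1$ on $A(2r,2t)$ and supported in $A(3r/2,3t)$.
By (\ref{cacc}) and (\ref{MW}),
$$\int\varphi\,d\mu\le Cr^{N-2}M(r)+Ct^{N-2}M(t)\le CW(r).$$
Letting $t\to\infty$ gives (\ref{mu-2}).

Let $\mu'$ be the restriction of $\mu$ to $\{|x|\ge r/2\}$. Let $\eta\ge0$ be smooth, vanish near $0$, and equal $1$ on that set.
For $\varphi\in C_c^\infty(\R^N)$ we have $|\int\varphi\,d\mu'|\le\int\eta|\varphi|\,d\mu$.
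The right-hand side is bounded by a multiple of $\|\nabla\varphi\|_2$, since $\nabla v$ is square integrable away from $0$.
So $\mu'$ has finite energy, and its potential $P=\int\Gamma_a(\cdot,z)\,d\mu'(z)\in D^1_0(\R^N)$ solves $L_aP=\mu'$.
Thus $v+P$ is a nonnegative solution in $\{|x|>r/2\}$.
By the Harnack inequality, $v+P\ge c\sup_{A(r,2r)}v=cM(r)$ on $A(r,2r)$.
Comparison with $\Gamma_a(\cdot,0)$ and (\ref{MW}) then give
$$v+P\ge cW(r)|x|^{2-N}\quad\mbox{for }|x|\ge r.$$
Integrate this over $A(R,2R)$. There the integral of $v$ is at most $CR^2W(R)$, and by (\ref{green})
that of $P$ is at most $CR^2\mu'(\R^N)$. This proves (\ref{mu-3}).
\end{proof}

\begin{lemma}\label{slow}
There is $C_1\ge1$ such that if $j+2\le k$ and $W_{j+2}\ge2C_1W_k>0$, then
$$T(j,k)\le\exp(-cW_{j+2}/W_j).$$
\end{lemma}

\begin{proof}
Let $\sigma=\sum_{i=j+2}^{k+1}\kappa(2^i)$. By (\ref{mu-1}) and (\ref{mu-2}),
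$\mu(\{|x|\ge2^{j+1}\})\le C(\sigma W_j+W_k)$. So (\ref{mu-3}) gives
$W_{j+2}\le C_1(W_k+\sigma W_j)$ with some $C_1\ge1$. Under our hypothesis it follows that
$\sigma\ge W_{j+2}/(2C_1W_j)$. On the other hand, $T(j,k)\le e^{-c\sigma}$ by Lemma \ref{growth}\,$(ii)$ for $L_b$.
\end{proof}

\paragraph{Abrupt decay.}
Suppose now that $W$ drops sharply at one scale. We show that solutions for $L_b$ are then small
on sets of positive density at many smaller scales. These sets play the part of the complement of $G$.

\begin{lemma}\label{fast}
There are $\Lambda\ge2C_1$ and $\theta_1>0$ such that if $W_{l-1}\ge\Lambda W_l>0$, then
$T(j,l)\le(W_l/W_j)^{\theta_1}$ for some $j<l$.
\end{lemma}

\begin{proof}
After a dilation, and multiplication of $v$ by a constant, we may assume that $l=0$ and $W_0=1$.
Let $h\in\HH_b(G,B_4)$ with $h\le1$. Put $s=1/(2\nu^2)$ and $K=2^{(2N+3)/s}$.
Apply Lemma \ref{agmon} with $\lambda=\nu^2$, $R=1$, $u_1=\min\{v,t\}$ and $u_2=1$, and let $t\to\infty$.
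Since $M(1)\le1$, we obtain
\begin{equation}\label{weighted}
\int_{B_1}h^2v^s\,dx\le C .
\end{equation}

Let $\Lambda\ge K^{n_0}$, where the integer $n_0\ge2$ will be chosen large.
Let $n$ be the largest integer with $W_{-n}\ge K^n$. It exists because $W$ is bounded,
and $n\ge n_0$ because $W_{-n_0}\ge W_{-1}\ge\Lambda$. By maximality,
$$K^n\le W_{-n}\le W_{-2n}<K^{2n}.$$
The $n$ ratios $W_{i-1}/W_i$ with $-2n<i\le-n$ are at least $1$, and their product is less than $K^n$.
So at least $n/2$ of these indices satisfy $W_{i-1}\le K^2W_i$.

Fix such an index $i$. By (\ref{MW}), $v\le CK^2M(2^i)$ on $A^*=A(2^{i-1},2^{i+2})$.
By (\ref{local}), the mean value of $v$ over $A^*$ is at least $2c_0M(2^i)$ for some $c_0>0$. Therefore the set
$$E_i=\{x\in A^*:\ v(x)\ge c_0M(2^i)\}\subset B_1$$
satisfies $|E_i|\ge2\epsilon\,2^{iN}$ with $\epsilon=\epsilon(N,\nu)>0$.
On $E_i$ we have $v\ge c2^{-i(N-2)}W_i\ge cK^n$. So (\ref{weighted}) gives
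$$|E_i\cap\{h>2^{-n}\}|\le C4^nK^{-sn}=C2^{-n}2^{-2nN}\le C2^{-n}2^{iN}.$$
If $n_0$ is large, this is at most $\epsilon2^{iN}$. Then the $L_b$--subsolution $\tilde h=(h-2^{-n})^+$
vanishes on a subset of $B(2^{i+2})$ of measure at least $\epsilon2^{iN}$. By Lemma \ref{growth}\,$(i)$,
$$\sup_{B(2^{i+2})}\tilde h\le e^{-\delta}\sup_{B(2^{i+3})}\tilde h,\qquad\delta=\delta(N,\nu)\in(0,1).$$

Using this at all the selected indices, and increasing $n_0$ if necessary, we get
$$\sup_{B(2^{-2n+2})}h\le2^{-n}+e^{-\delta n/2}\le e^{-\delta n/4}=K^{-2n\theta_1}\le W_{-2n}^{-\theta_1},$$
where $\theta_1=\delta/(8\log K)$. The assertion follows with $j=-2n$.
\end{proof}

\paragraph{Proof of Theorem \ref{linear}.}
Fix $c_*=c_*(N,\nu)>0$ such that $W(r)\ge2C_1c_*$ for all sufficiently small $r$.
We claim that there is $\theta>0$ with the following property:
\begin{equation}\label{block}
\mbox{if }0<W_k\le c_*,\mbox{ then }\ T(j,k)\le(W_k/W_j)^\theta\ \mbox{ for some }j<k.
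\end{equation}
Let $i$ be the largest integer with $W_{i+2}\ge2C_1W_k$. Then $i+3\le k$ and
$W_{i+3}<2C_1W_k\le\Lambda W_k$. There are two cases.

{\it Case 1: $W_{l-1}<\Lambda W_l$ for $l=i+1,i+2,i+3$.}
Then $W_i\le\Lambda^2W_{i+2}$ and $W_i\le\Lambda^4W_k$. By Lemma \ref{slow},
$$T(i,k)\le\exp(-c\Lambda^{-2})\le\Lambda^{-4\theta}\le(W_k/W_i)^\theta$$
if $\theta$ is small enough. So we may take $j=i$.

{\it Case 2: $W_{l-1}\ge\Lambda W_l$ for one of these $l$.}
Take the largest such $l$. Then $W_l\le\Lambda^2W_{i+3}\le\Lambda^3W_k$.
Let $j<l$ be given by Lemma \ref{fast}. Since $W_j/W_l\ge\Lambda$, we have $W_j/W_k\le(W_j/W_l)^4$. Hence
$$T(j,k)\le T(j,l)\le(W_l/W_j)^{\theta_1}\le(W_k/W_j)^{\theta_1/4}.$$
This proves (\ref{block}).

By scaling it is enough to prove the theorem for $r=1$. If $W_0=0$, then $G\subseteq B_1$ and there is nothing to prove.
Otherwise apply (\ref{block}) repeatedly, starting from $k=0$.
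After finitely many steps, possibly none, we reach an index $j\le0$ with $W_j>c_*$.
Multiplying the estimates gives
$$T(j,0)\le(W_0/W_j)^\theta\le(W_0/c_*)^\theta .$$
Let $x\in G$ and $|x|\ge8$. The function $h=g_b(\cdot,x)$ belongs to $\HH_b(G,B_4)$, and $h\le C$ in $B_4$.
Hence $g_b(x,0)=h(0)\le CW_0^\theta\le CM(1)^\theta$.
\qed

\paragraph{Proof of Theorem \ref{main}.}
By the definition of $\gamma$, it suffices to prove (\ref{main-1}) and (\ref{main-2}) with $\gamma_0$ in place of $\gamma$,
for every domain $G$. We may assume that $G$ is unbounded, since otherwise $\gamma_0=\infty$ for every matrix.
Theorem \ref{linear} gives $\gamma_0(b,G)\ge\theta\gamma_0(a,G)$ for any two matrices satisfying (\ref{elliptic}).
This implies (\ref{main-1}).

For (\ref{main-2}) let $\lambda^{-1}a\le b\le\lambda a$ and $0<s<1/\lambda$. Assume that $0\in G$, and fix a small ball $B$ about $0$.
Constants may now depend on $B$ and $s$, but not on the large parameter $R$.
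Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ in $B_{R/2}$ and $\chi=1$ outside $B_{3R/4}$. Let $z$ solve
$$L_az=0\quad\mbox{in }\:G\cap B_R,\qquad z-\chi\in D^1_0(G\cap B_R),$$
and set $z=1$ on $G\setminus B_R$. Then $0\le z\le1$ and $1-z\in\HH_a(B_R,G)$.
So $z$ is a supersolution in $G$, and it is positive by the weak Harnack inequality.
Extended by zero off $G$, it also belongs to $\HH_a(G,B_{R/2})$.
Write $M=M_a(0,R/4)$. Lemma \ref{flux}\,$(i)$ and the Harnack inequality give $z\le CR^{N-2}M$ on $B$.
Thus $q=\min\{g_a(\cdot,0),1\}/z$ satisfies
$$q\ge c\,(R^{N-2}M)^{-1}\quad\mbox{on }B,\qquad q\le M\quad\mbox{on }G\cap A(R,2R).$$

Let $x\in G$, $|x|\ge4R$ and $h=g_b(\cdot,x)$. Then $h\le CR^{2-N}$ in $B_{2R}$ and $h\ge ch(0)$ on $B$.
Lemma \ref{agmon} yields $h(0)^2(R^{N-2}M)^{-s}\le CR^{2-N}M^s$. Taking the supremum over $x$, we obtain
$$R^{N-2}M_b(0,4R)^2\le C\big(R^{N-2}M_a(0,R/4)^2\big)^s .$$
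Therefore $N-2+2\gamma_0(b,G)\ge s\,(N-2+2\gamma_0(a,G))$. Let $s\to1/\lambda$, and apply the result
with $\lambda=\nu$ to the pairs $(a,id)$ and $(id,a)$. This gives (\ref{main-2}).
The last assertion of the theorem follows from (\ref{main-1}) and Theorem \ref{formula}\,$(iii)$.
\qed

\paragraph{Concluding remarks.}
Theorem \ref{linear} also has a consequence for the Dirichlet problem in a bounded domain $G$.
There the measure $\mu=\mu_a^y$ of Lemma \ref{riesz}, with pole $y$, is the $L_a$--harmonic measure.
Put $\tau_a(y,r)=\mu_a^y(\{|\xi-y|\ge r\})$. Combining (\ref{mu-2}) for $b$, Theorem \ref{linear},
and (\ref{mu-3}) for $a$ with $R>\mathrm{diam}\,G$, we find
\begin{equation}\label{tails}
\tau_b(y,32r)\le C\tau_a(y,r)^\theta .
\end{equation}
Call the point $0\in\partial G$ {\em H\"older regular} for $L_a$ if, whenever continuous boundary data satisfy a H\"older
condition at $0$, so does the solution, possibly with another exponent.
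This holds if and only if $\tau_a(y,|y|^\epsilon)=O(|y|^\epsilon)$ as $y\to0$, for some $\epsilon\in(0,1)$.
For necessity, use the data $|\xi|$ and the Chebyshev inequality. For sufficiency,
split the integral representing the solution at $|\xi-y|=|y|^\epsilon$.
By (\ref{tails}) the condition passes from $a$ to $b$, with a smaller $\epsilon$.
Hence H\"older regularity of a boundary point, in this sense, does not depend on the operator.
The question of this independence is due to Maz'ya (see \cite{Mazya-problems}).

Two questions are not settled here. We do not know the best constant in (\ref{main-1}).
Also, outside the class of cone--like domains, Theorem \ref{formula} does not always decide the case $p=p^*$.
Theorem \ref{cone} and Proposition \ref{example} show that neither of its conditions $(i)$, $(ii)$
is both necessary and sufficient.

\end{document}
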